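# Inner Critical Curves and Crescent Images of Scalarized Kerr-Newman Black Holes at All Inclinations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray tracing has shown that scalarized Kerr-Newman black holes in Einstein-Maxwell-scalar theory can display an inner critical curve that is absent, partial or closed, together with crescent-shaped higher-order images. We derive these features from the field equations and determine them at every inclination. For the coupling $e^{\alpha\phi^2}$ we prove that nodeless static solutions exist for all $\alpha>1/4$ and have at most three photon spheres. For $1/4<\alpha\le4/5$ we prove that three do occur, and that the inner potential peak overtakes the outer one. At first order in the spin, frame dragging increases strictly inward. As a result, only six light-ring types are possible, and one number $s_*$ controls the image. At inclination $i$, the inner curve is absent for $\sin i\le s_*$, closed for $\sin i<-s_*$ and partial for $\sin i>|s_*|$. In the partial case, each high-order image between the two curves is a single crescent, whose tips converge with a new exponent $\gamma_{\rm tip}=(2/\gamma_{\rm out}+1/\gamma_{\rm in})^{-1}$. We also prove that the classification survives non-separable corrections of second order in the spin, with an explicit order of error.

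## I. Introduction

The Event Horizon Telescope images of M87* and Sagittarius A* have made strong lensing a test of black hole geometry [1]. Higher-order images of the emitting plasma accumulate on a critical curve, which is traced by rays approaching unstable bound photon orbits [2]. In Kerr spacetime these orbits form one photon shell, and their Lyapunov exponents set the rate of accumulation [3].

Other geometries can have several branches of bound orbits, which produce cusps in the shadow [4]. Such cusps have been located by Maxwell constructions [5,6]. In a dark matter halo model, one pair of orbits was found to produce the cusp at all inclinations above a threshold [7]. A recent study of deformed Kerr metrics at general inclination treats a single shell and notes that several shells need a further global analysis [8].

Einstein-Maxwell-scalar (EMS) theory provides examples that solve known field equations. Its charged black holes scalarize spontaneously [9], and the onset has been studied analytically at linear order [10]. Numerical solutions show that scalarized Reissner-Nordström (RN) black holes can have two unstable photon spheres, and that their shadow shrinks to zero at a critical charge [11,12]. Guo, Wang, Wu and Yang constructed the rotating scalarized Kerr-Newman (KN) solutions and found six light-ring types at $\alpha=0.8$ [13].

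Chen, Li and Wang imaged these black holes at inclinations of $17^\circ$ and $89^\circ$ [14]. They discovered the absent, partial and closed inner critical curves and the crescent images, and interpreted them through a qualitative slow-rotation analysis with numerical input. Their low-inclination result for Type III2 is listed as parameter dependent, and their first-order critical curves miss the inner curve of Type II2. To our knowledge, even the existence of the second shell rests on numerical evidence.

In this work we prove that the second shell exists, for a range of couplings that includes $\alpha=0.8$. We then obtain a criterion valid at all inclinations and determine the topology and scaling of the crescents. The static results hold in the full nonlinear theory. The rotating results are exact for the first-order metric (8), and Theorem 4 controls the effect of higher orders on the critical curves. We do not prove existence of the fully nonlinear rotating solutions.

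Section II treats the black holes, their photon spheres and their geodesics. Section III derives the images and compares them with Ref. [14]. Section IV concludes. We set $G=c=1$, $q=Q/M$ and $\chi=J/M^2$.

## II. Setup

### A. Scalarized KN Black Hole

The action is

$$
S_{\rm EMS}=\frac1{16\pi}\int d^4x\sqrt{-g}\left[\mathcal R-2(\partial\phi)^2-fF_{\mu\nu}F^{\mu\nu}\right],\qquad f=e^{\alpha\phi^2}.\tag{1}
$$

We write static, spherical, non-extremal solutions in the form of Ferrara, Gibbons and Kallosh [15], using their non-extremality parameter as the unit of length:

$$
ds^2=-N^2dt^2+R^4N^2d\tau^2+R^2d\Omega^2,\qquad N=e^U,\quad R=\frac1{N\sinh\tau}.\tag{2}
$$

Spatial infinity is at $\tau=0$, where $U=\phi=0$. The horizon is at $\tau=\infty$, where $\phi=\phi_H$. A prime denotes $d/d\tau$, and Gauss's law gives $A_t'=-QN^2/f$. With $p=-U'$, $v=\phi'$ and $a=\alpha\phi$, the remaining equations are

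$$
p'=-w,\qquad v'=-aw,\qquad w\equiv\frac{Q^2N^2}{f}=p^2+v^2-1.\tag{3}
$$

The mass is $M=p(0)$, and horizon regularity requires $(p,v)\to(1,0)$. It is useful to define $z=v/p$ and $\ell=\phi_H-\phi$.

**Lemma 1.** *For every $\alpha>1/4$ and $\phi_H>0$ there is a unique such black hole, up to scale and the sign of $Q$, with $\phi>0$ outside the horizon. It depends smoothly on $\phi_H$ and satisfies*

$$
p\ge\cosh2\ell,\qquad z<\alpha\left(\phi+\tfrac12\right),\qquad z\ge\alpha\phi\ \ \text{wherever}\ \sinh2\ell\ge2\phi_H.\tag{4}
$$

*Proof.* Equations (3) are autonomous. After a translation of $\tau$, horizon regularity turns them into

$$
\tilde U=\int_\tau^\infty(\sigma-\tau)\,w\,d\sigma,\qquad \phi=\phi_H-\int_\tau^\infty(\sigma-\tau)\,aw\,d\sigma,\qquad w=e^{-2\tau+2\tilde U-\alpha\phi^2},
$$

where $\tilde U=U+\tau+\text{const}$. This is a contraction for large $\tau$. Its unique solution is analytic in $e^{-2\tau}$ and smooth in $\phi_H$. We continue it outward. While $\phi>0$, we have $p>1$ and $v>0$, so $\ell$ is a valid parameter.

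Since $dp/d\ell=(p^2-1)/v+v\ge2\sqrt{p^2-1}$, we obtain $p\ge\cosh2\ell$. Hence

$$
\kappa\equiv\frac{d\ln p}{d\ell}=\frac{1+z^2-p^{-2}}{z}\ge\max(z,\,2\tanh2\ell).\tag{5}
$$

The difference $\delta=z-a$ starts at $-\alpha\phi_H$ and obeys $d\delta/d\ell=\alpha-\kappa\delta$, so it can cross zero only upward. By (5), the derivative of $\delta\cosh2\ell$ is at least $\alpha\cosh2\ell$ when $\delta<0$, and at most $\alpha\cosh2\ell$ when $\delta>0$. Integrating gives the other two bounds in (4).

To show that $\phi$ reaches zero, use $U$ as the outward parameter. With $\nu=1+z^2-p^{-2}$ and $\zeta=z/\phi$,

$$
\frac{d\phi}{dU}=-z,\qquad\frac{dz}{dU}=\nu(a-z),\qquad\frac{d\ln p}{dU}=\nu,\qquad\frac{d\zeta}{dU}=\zeta^2-\nu\zeta+\alpha\nu.\tag{6}
$$

Because $z$ is bounded, the solution continues as long as $\phi>0$. Choose $z_1>0$ with $1+z_1^2<4\alpha$. If $z\le z_1$ and $p\ge2$, then $3/4\le\nu\le1+z_1^2$, and the last quadratic in (6) is at least $c_\alpha(1+\zeta^2)$ for some $c_\alpha>0$. The solution can therefore stay in this region with $\phi>0$ for a $U$-interval of at most $\pi/(2c_\alpha)$.

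Suppose that $\phi$ never vanished. Then $z$ would be integrable with bounded derivative, so $z\to0$, while $p\to\infty$. This contradicts the bound just found. Hence $\phi$ has a first zero, which is transversal since $v>0$. Shifting $\tau$ and $U$ to vanish there gives the asymptotically flat solution. ∎

The proof gives one further estimate. For large $\phi_H$, we have $p\ge2$ and $z\ge a$ on $\phi\le1$, so $z$ decreases outward there. Splitting this range at $z=z_1$ gives, uniformly in $\phi_H$,

$$
-U|_{\phi=1}\le C_\alpha\equiv\frac1{z_1}+\frac{\pi}{2c_\alpha}.\tag{7}
$$

At first order in $J>0$, the functions $N$, $R$, $\phi$ and $A_t$ are unchanged, and

$$
ds^2=-N^2dt^2+R^4N^2d\tau^2+R^2\left[d\theta^2+\sin^2\theta\,(d\varphi-\omega\,dt)^2\right],\qquad A_\varphi=\mathcal A\sin^2\theta,\tag{8}
$$

where $\omega$ and $\mathcal A$ depend on $\tau$ and vanish at $\tau=0$. Related expansions appear in Ref. [16]. Define $u=N/R=e^{2U}\sinh\tau$. After angular integration, the part of (1) quadratic in $\omega$ and $\mathcal A$ is proportional to

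$$
\int d\tau\left[\frac{\omega'^2}{2u^2}-4Q\omega\mathcal A'-\frac{2f}{R^2}\mathcal A'^2-4fN^2\mathcal A^2\right].
$$

Varying it and imposing $\omega\simeq2J/R^3$ at infinity gives

$$
\omega'=u^2j,\qquad j\equiv6J-4Q\mathcal A,\qquad\left(\frac{f}{R^2}j'\right)'=4Q^2u^2j+2fN^2(j-6J).\tag{9}
$$

The boundary conditions are $j(0)=6J$ and regularity in $e^{-2\tau}$ at the horizon, which implies $fj'/R^2\to0$.

**Lemma 2.** *Equation (9) has a unique regular solution. It is proportional to $J$, and $\omega'>0$ everywhere outside the horizon.*

*Proof.* Both endpoints are regular singular points of the linear equation for $\mathcal A$. A regular homogeneous solution with $\mathcal A(0)=0$ satisfies

$$
\int\left[fR^{-2}\mathcal A'^2+(2fN^2+4Q^2u^2)\mathcal A^2\right]d\tau=0,
$$

so it vanishes. The Green function therefore exists and gives the unique solution.

Suppose that $j$ has a first zero. There $j'\le0$. The right-hand side of the last equation in (9) is negative whenever $j\le0$. Thus $fj'/R^2$ is negative and decreasing from that point on, and cannot tend to zero at the horizon. Hence $j>0$. ∎

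### B. Photon Spheres

Photon spheres of the static solution are the zeros of $u'$. Maxima of $u$ are unstable, and their impact parameter is $b=1/u$. We call a photon sphere simple if $u''\neq0$ there.

**Theorem 1.** *The black holes of Lemma 1 have the following properties.*

*(a) For every $\alpha>1/4$ there are at most three photon spheres.*

*(b) For $1/4<\alpha\le4/5$, exactly one photon sphere lies in the region $\phi\le3/4$. It is simple and unstable, and has $\phi<3/4$. The others number zero or two, counted with multiplicity. There are no others if $\phi_H\le1/\alpha$.*

*(c) For these couplings and all large $\phi_H$, there are three simple photon spheres. As $\phi_H\to\infty$, $b_{\rm in}/M\to0$, while $b_{\rm out}/M$ stays bounded away from zero. There is an interval $[\phi_-,\phi_+]$ of $\phi_H$ on which three simple spheres exist, with $u_{\rm in}<u_{\rm out}$ at $\phi_-$ and $u_{\rm in}>u_{\rm out}$ at $\phi_+$.*

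*Proof of (a).* We have $u'/u=\coth\tau-2p$. Thus $-u'$ is a positive multiple of

$$
G=\tau-\operatorname{artanh}\frac1{2p},\qquad\text{with}\qquad G'=\frac{1-2D}{4p^2-1},\quad D\equiv v^2-p^2.\tag{10}
$$

Note that $G(0)<0$, while $G\to\infty$ and $D\to-1$ at the horizon. Equations (3) give

$$
D'=2w(p-av),\qquad(p-av)'=(a^2-1)w-\alpha v^2.
$$

A stationary point of $D$ with $D\ge0$ has $a=p/v\le1$, so it is a strict maximum.

Suppose that the set $\{D>1/2\}$ had two components. The minimum of $D$ between them would be negative. Then $D$ would reach zero with $D'\le0$, which requires $a\ge1$. At a larger $\tau$ it would reach zero with $D'\ge0$, which requires $a\le1$. This is impossible, because $a$ increases strictly with $\tau$.

Hence $\{D>1/2\}$ is empty or a single interval $(\tau_a,\tau_b)$. The function $G$ decreases on this interval and increases elsewhere, so it has at most three zeros.

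*Proof of (b).* If $\phi_H\le1/\alpha$, then $a<1$, and $dz/d\ell=\kappa(a-z)$ keeps $z<1$. Thus $D<0$ and $G'>0$ everywhere, and there is one simple photon sphere.

For $\phi\le3/4$, the bound (4) gives $z<Z\equiv(4\phi+2)/5\le1$. So $G'>0$ in this region, and we need only show that it contains a zero. This is clear if $\phi_H\le3/4$.

Otherwise set $S=p\tanh\tau$, which vanishes at infinity and equals $1/2$ at a photon sphere. Equations (3) give

$$
\frac{dS}{d\phi}=\frac1z\left[1-(1+z^2)S+\frac{S(1-S)}{p^2}\right].
$$

Suppose that $S\le1/2$ on $0\le\phi\le3/4$. Then $dS/d\phi\ge(1-S)/Z-ZS$ for $2/5\le Z\le1$. This is equivalent to

$$
\frac{d}{dZ}\big[(1-2S)I\big]\le-\frac54(1-Z^2)\frac IZ,\qquad I=\left(\frac{5Z}2\right)^{5/4}e^{\frac58\left(Z^2-\frac4{25}\right)}.
$$

Since $d\ln(I/Z)/dZ=1/(4Z)+5Z/4>1$, we have $I/Z\ge\frac52(Z+\frac35)$. Integration yields

$$
(1-2S)I\big|_{Z=1}\le1-\frac{25}8\int_{2/5}^1(1-Z^2)\left(Z+\tfrac35\right)dZ=1-\frac{873}{800}<0,
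$$

which is a contradiction.

Thus $G$ has a simple zero with $\phi<3/4$. If the interval $(\tau_a,\tau_b)$ exists, then $G(\tau_a)>0$. Also $D'(\tau_b)\neq0$, since a stationary point there would be a strict maximum. According as $G(\tau_b)$ is positive, zero or negative, there are no further zeros, one double zero, or two simple zeros.

*Proof of (c).* At the outer sphere, $2p\sinh\tau=\cosh\tau\le2/\sqrt3$, $w<2p^2$ and $p\le M$. Using $u=fw\sinh\tau/Q^2$ and $Q^2\ge M^2-1$, we find

$$
Mu_{\rm out}\le\frac2{\sqrt3}\,e^{9\alpha/16}\frac{M^2}{M^2-1}.
$$

This stays bounded as $\phi_H\to\infty$, because $M\ge\cosh2\phi_H$.

Now fix $\Phi>1$, and take $\phi_H$ so large that $z\ge\alpha\phi$ on $[0,\Phi]$. Equations (6) and (7) give $-U|_{\phi=\Phi}\le C_\alpha+\alpha^{-1}\ln\Phi$. Equation (5) gives $p\le Me^{-\alpha\phi^2/2}$. Since $u\ge e^{2U}\tau$ and $d\tau=d\phi/(pz)$,

$$
Mu|_{\phi=\Phi}\ge e^{-2C_\alpha}\,\Phi^{-2/\alpha}\int_0^\Phi\frac{e^{\alpha\phi^2/2}}{\alpha(\phi+1/2)}\,d\phi.
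$$

The right-hand side diverges as $\Phi\to\infty$. Since $u$ vanishes at the horizon, there is an inner maximum with $Mu_{\rm in}\to\infty$. A minimum lies between the two maxima, and (b) makes all three spheres simple.

Finally, $\Lambda(\phi_H)=u_{\rm out}^{-1}\max_{\phi\ge3/4}u$ is continuous for $\phi_H\ge1$, and $\Lambda(1)<1$. Whenever $\Lambda\ge1$ there are three simple spheres. Choose $\phi_+$ with $\Lambda>1$, and take the maximal interval containing it on which $\Lambda\ge1$. Simple zeros persist, so we may choose $\phi_-$ just below this interval with $\Lambda(\phi_-)<1$. ∎

### C. Geodesic Structure

Metrics of the form (8) are exactly separable [17], and we make no further expansion in $\chi$. The conserved quantities are $E$, $L_z$ and $L^2=p_\theta^2+L_z^2/\sin^2\theta$. With $h=E/L$ and $s=L_z/L\in[-1,1]$, the null condition reads

$$
\frac{p_\tau^2}{R^4L^2}=(h-V_s)(h-V_s+2u),\qquad V_s\equiv u+s\omega.\tag{11}
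$$

Future-directed rays satisfy $h\ge V_s$, inside as well as outside the ergoregion. Spherical orbits are the stationary points of $V_s$. The prograde and retrograde light rings correspond to $s=1$ and $s=-1$.

By Lemma 2 we may write $V_s'=\omega'(s-\Sigma)$, where $\Sigma=-u'/\omega'$ runs from $-\infty$ at infinity to $+\infty$ at the horizon. We use the following condition.

**(C)** *There is a $\tau_0$ with $\Sigma(\tau_0)>1$ such that, for every $|s|\le1$, the equation $\Sigma=s$ has exactly one root below $\tau_0$ and at most two above it, counted with multiplicity.*

For $1/4<\alpha\le4/5$, condition (C) holds at all sufficiently small $\chi>0$, uniformly on compact ranges of $\phi_H\ge1$. To see this, take $\tau_0$ at $\phi=3/4$. The function $\chi\Sigma$ is independent of $\chi$, diverges at both ends, and has the same zeros as $u'$. For small $\chi$, all roots of $\chi\Sigma=\chi s$ lie near these zeros. By Rolle's theorem, a zero of multiplicity $n$ produces at most $n$ roots, so Theorem 1(b) gives (C). For $\phi_H<1$, the same argument gives a single shell.

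Under (C), $V_s$ always has an outer maximum, at $\tau_{\rm out}(s)$. It has a minimum and an inner maximum, the latter at $\tau_{\rm in}(s)$, precisely when

$$
s>s_0\equiv\min_{\tau\ge\tau_0}\Sigma.
$$

Define

$$
H_{\rm out}(s)=\max_{\tau\le\tau_0}V_s,\qquad H_{\rm in}(s)=\max_{\tau\ge\tau_0}V_s,\qquad\Delta=H_{\rm in}-H_{\rm out}.
$$

As maxima of linear functions of $s$, both $H_{\rm out}$ and $H_{\rm in}$ are convex.

A distant observer at inclination $0\le i\le\pi/2$ uses the screen coordinates $(x,y)=\rho(-\cos\psi,\sin\psi)$. The prograde side is on the left, and

$$
h=1/\rho,\qquad s=\sin i\cos\psi.\tag{12}
$$

## III. Images of Scalarized KN Black Holes

### A. Critical Curves at All Inclinations

**Theorem 2.** *Assume (C) for the metric (8). Then $\Delta$ is strictly increasing. Let $s_*$ be its zero, with $s_*=+\infty$ if $\Delta<0$ on $[-1,1]$ and $s_*=-\infty$ if $\Delta>0$ there.*

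*(a) The outer critical curve is $\rho=1/H_{\rm out}(\sin i\cos\psi)$. The inner critical curve is $\rho=1/H_{\rm in}(\sin i\cos\psi)$, restricted to $\sin i\cos\psi>s_*$. It is therefore*

$$
\textit{absent for }\sin i\le s_*,\qquad\textit{closed for }\sin i<-s_*,\qquad\textit{partial for }\sin i>|s_*|.\tag{13}
$$

*(b) A partial inner curve is a single arc centered on the prograde side. It meets the outer curve transversally at*

$$
\rho=\frac1{H_{\rm out}(s_*)},\qquad\psi=\pm\arccos\frac{s_*}{\sin i}.\tag{14}
$$

*The shadow is convex, with corners at these two points.*

*(c) Apart from boundary cases, the six light-ring types of Ref. [13] are the only possible ones. They are distinguished by $s_0$ and $s_*$ as in Table II.*

*Proof.* Let $s_2>s_1$. Evaluating each maximum at the appropriate maximizer and using Lemma 2 gives

$$
H_{\rm in}(s_2)-H_{\rm in}(s_1)\ge(s_2-s_1)\,\omega(\tau_0)>H_{\rm out}(s_2)-H_{\rm out}(s_1).
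$$

So $\Delta$ is strictly increasing.

A ray traced backward turns at the first point where $V_s=h$. It approaches the outer orbit when $h=H_{\rm out}$. It approaches the inner orbit exactly when $h=H_{\rm in}>H_{\rm out}$. With (12), this proves (a) and Eq. (14).

At either peak, $dH_k/ds=\omega(\tau_k)$, where $k$ stands for "in" or "out". Thus $d(1/\rho)/d\psi=-\omega(\tau_k)\sin i\sin\psi$. This differs on the two curves at the points (14), which proves transversality. The captured rays fill the intersection, over all $\tau$, of the convex sets

$$
u(\tau)\sqrt{x^2+y^2}-\omega(\tau)\,x\sin i<1.
$$

Hence the shadow is convex. Conics of this kind also bound the turning-point regions in Kerr [18].

For (c), an inner orbit exists for $s>s_0$ and is visible for $s>s_*$. Moreover, $\Delta(s)\ge0$ implies $s>s_0$. The light-ring type records where these two ordered thresholds lie relative to $s=\pm1$, and there are six possible placements. ∎

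The threshold does not depend on the observer's distance. A zero-angular-momentum observer at $\tau_o$, outside the outer shell, sees the ray at an angle $\vartheta$ from the radial direction, with $\sin\vartheta=u(\tau_o)/[h-s\omega(\tau_o)]$. The relation $s=\sin i\cos\psi$ is unchanged.

When the static solution has three simple photon spheres, $H_k=u_k+s\omega_k+O(\chi^2)$, where $u_k$ and $\omega_k$ are evaluated at the static spheres. For $|s_*|<1$, the transition occurs at the inclination $i_c$ given by

$$
\sin i_c=|s_*|,\qquad s_*=\frac{u_{\rm out}-u_{\rm in}}{\omega_{\rm in}-\omega_{\rm out}}+O(\chi).\tag{15}
$$

**Corollary.** *For $1/4<\alpha\le4/5$ and every sufficiently small $\chi>0$, the threshold $s_*$ takes every value in $(-1,1)$ as $\phi_H$ ranges over $[\phi_-,\phi_+]$. Types I, II1, III1, III2 and III3 all occur.*

*Proof.* By Theorem 1(c), for small $\chi$ we have $\Delta(1)<0$ at $\phi_-$ and $\Delta(-1)>0$ at $\phi_+$. The intermediate value theorem gives every $s_*\in(-1,1)$. On this interval $s_0<-1$, so the three Type III cases occur.

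Between $\phi_H=1$ and $\phi_-$, the continuous function $s_0$ passes from above $1$ to below $-1$. When $|s_0|<1$, we have $u'<\omega'$ beyond $\tau_0$. Hence $H_{\rm in}\le u(\tau_0)+O(\chi)<H_{\rm out}$. This gives Types I and II1. ∎

The last estimate also shows that, on a compact range of $\phi_H$, Type II2 requires a spin bounded away from zero. Theorem 2 describes its inner curve in the metric (8) whenever (C) holds.

### B. Higher-order Images

Fix $0<i<\pi/2$. Consider a ring of an optically thin equatorial disk, located at $\tau=\tau_d$ outside the outer shell. Its image of order $m$ consists of the rays that meet the ring at their $(m+1)$th equatorial crossing.

Let $\mathcal D$ be the region of the screen between the two critical curves, where

$$
\xi\equiv h-H_{\rm out}>0,\qquad\eta\equiv H_{\rm in}-h>0.
$$

The Lyapunov exponents of the two shells, per radian of orbital motion, are

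$$
\gamma_k(s)=\left.\frac{\sqrt{u\,|V_s''|}}{N^2}\right|_{\tau_k(s)}.
$$

We write $A\asymp B$ if $A/B$ stays between positive constants as $m\to\infty$.

**Theorem 3.** *Assume (C), and let $m$ be sufficiently large.*

*(a) If the inner curve is closed, the image of order $m$ in $\mathcal D$ consists of two closed curves, each surrounding the shadow. If the inner curve is partial, the image is one closed curve, a crescent, which does not surround the shadow.*

*(b) At fixed $\psi$ with $s>s_*$, the distances of the image from the outer and inner critical curves are $\asymp e^{-\pi m\gamma_{\rm out}/2}$ and $\asymp e^{-\pi m\gamma_{\rm in}}$, respectively.*

*(c) The distance of the crescent from each corner (14) is $\asymp e^{-\pi m\gamma_{\rm tip}}$, where*

$$
\frac1{\gamma_{\rm tip}}=\frac2{\gamma_{\rm out}(s_*)}+\frac1{\gamma_{\rm in}(s_*)}.\tag{16}
$$

*Proof.* Define the orbital phase by $d\Theta=L\,d\lambda/R^2$, with $\lambda$ the affine parameter. The polar equation becomes $(d\cos\theta/d\Theta)^2=1-s^2-\cos^2\theta$. Equatorial crossings therefore occur at $\Theta_1+m\pi$. For a suitable orientation of $y$, the first is at $\Theta_1=\pi/2+\arctan(\tan i\sin\psi)$, which is smooth in $\psi$.

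A ray in $\mathcal D$ reaches $\tau_d$ on its way in after a bounded phase. It then crosses the outer peak, turns at a point $\tau_t$ on the inner barrier, and crosses the outer peak again. By (11), it returns to $\tau_d$ at the phase

$$
\Theta=\left(\int_0^{\tau_t}+\int_{\tau_d}^{\tau_t}\right)\frac{N^2\,d\tau}{\sqrt{(h-V_s)(h-V_s+2u)}}.
$$

For large $m$, the image is thus the level set $F\equiv\Theta-\Theta_1=m\pi$.

Near each peak, choose a coordinate $r$, depending smoothly on $s$, such that $V_s=H_k-r^2$. The integrand becomes $g(r)\,dr/\sqrt{r^2+h-H_k}$, where $g$ is smooth and $g(0)=1/\gamma_k+O(h-H_k)$. Write $g=g(0)+rg_1(r)$.

The constant term gives $-\gamma_{\rm out}^{-1}\ln\xi$ for each crossing of the outer peak, and $-\gamma_{\rm in}^{-1}\ln\eta$ for the reflection. The term $rg_1$ can be integrated by parts. The result is bounded, and its first derivatives diverge at most logarithmically. Therefore

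$$
F=-\frac2{\gamma_{\rm out}(s)}\ln\xi-\frac1{\gamma_{\rm in}(s)}\ln\eta+B,\tag{17}
$$

where $B$ is bounded and $|\nabla B|=O(1+|\ln\xi|+|\ln\eta|)$.

The gradients of $\xi$ and $\eta$ do not vanish on the boundary of $\mathcal D$. At the corners they are independent, by Theorem 2(b). Near the boundary, $|\nabla F|$ is thus at least a constant times $1/\min(\xi,\eta)$.

It follows that $F$ is proper and has no critical values above some $F_0$. Its gradient flow identifies $\{F\ge F_0\}$ with $\{F=F_0\}\times[F_0,\infty)$. Each high level set therefore has one circle for each end of $\mathcal D$. In the closed case, $\mathcal D$ is an annulus and has two ends. In the partial case, it is an open disk outside the shadow and has one end. This proves (a), and (b) follows directly from (17).

Near a corner, the distance to that corner is comparable to $d=\xi+\eta$, and $s-s_*=O(d)$. Equation (17) gives $F\ge-\gamma_{\rm tip}^{-1}\ln d-O(1)$. Equality holds up to a bounded term along the curve $\xi=\eta$, on which $F$ takes all large values. This proves (c). ∎

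Rates like those in (b) are familiar from spherical lenses with a stable photon sphere [19]. The rate (16) has no spherical counterpart. It is smaller than both side rates, so the tips converge more slowly than the sides. Its reciprocal is the sum of their reciprocals at the corner, a relation containing no free parameter.

### C. Beyond First Order in the Spin

The full rotating metric differs from (8) at order $\chi^2$ and need not be separable. We now bound the effect of such terms.

Take a compact family of static solutions with three simple photon spheres, and let $\chi$ be small. Place the observer at a small $\tau_1$, and fix $\tau_2>\tau_{\rm in}$. We call a ray *captured* if it reaches $\tau_2$, and *critical* if it stays in $\tau_1<\tau<\tau_2$ forever. Rays are labeled by their initial values of $h$ and $s$. We restrict $h$ to a compact interval lying above $V_s(\tau_1)$ and containing both peak values in its interior.

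**Theorem 4.** *Let a smooth, stationary, axisymmetric metric differ from (8) by at most $\varepsilon$ in the $C^1$ norm on $\tau_1\le\tau\le\tau_2$. There is a constant $C_0$ such that, for small $\varepsilon$ and $\mu=C_0\varepsilon\ln(1/\varepsilon)$:*

1. *Rays with $h\le H_{\rm out}-\mu$ return without reaching $\tau_0$.*
2. *Rays with $H_{\rm out}+\mu\le h\le H_{\rm in}-\mu$ return after one reflection at the inner barrier.*
3. *Rays with $h\ge\max(H_{\rm in},H_{\rm out})+\mu$ are captured.*

*On a radial line of the screen with $\Delta(s)>2\mu$, each of the two disjoint strips $|h-H_k|<\mu$ contains a critical ray. If $\Delta(s)<-2\mu$, all critical rays on that line lie in the outer strip.*

*Proof.* Solve the null condition for $E$, and use it as the Hamiltonian for evolution in $t$. For the metric (8) it equals $\omega L_z+(u^2L^2+p_\tau^2/R^4)^{1/2}$. The perturbation changes it by $O(\varepsilon)$ in $C^1$.

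Normalize $L=1$ initially, and let $t$ denote the elapsed time. Then $E=h$ and $L_z=s$ are exactly conserved, while $|L-1|=O(\varepsilon t)$. Consequently, $(\tau,p_\tau)$ follows the Hamiltonian flow of

$$
K=s\omega+\sqrt{u^2+p_\tau^2/R^4},
$$

with errors $O(\varepsilon(1+t))$ both in the vector field and in the relation $K=h$. Set $T=C_1\ln(1/\varepsilon)$. For given $C_1$, a large $C_0$ makes these errors an arbitrarily small fraction of $\mu$ for $t\le T$.

In each of the three cases, the unperturbed level curve passes near saddles of $K$ at most three times and avoids the stable equilibrium. Outside fixed neighborhoods of the saddles, the ray follows this curve in a bounded time.

Near a saddle, choose Morse coordinates with $K-H_k=X_+X_-$ and $|X_\pm|\le X_0$, where $X_+$ is the expanding coordinate. The unperturbed flow has $\dot X_+=\lambda_+X_+$, with $\lambda_+\ge\lambda_0>0$. Along the perturbed ray, $X_+X_-$ keeps the sign of $h-H_k$, and $|X_+X_-|\ge\mu/2$. Hence $|X_+|\ge\mu/(2X_0)$, which dominates the error. So $X_+$ keeps its sign and grows at a rate of at least $\lambda_0/2$.

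The ray therefore leaves along the unperturbed branch within a time $(2/\lambda_0)\ln(2X_0^2/\mu)$. Since $\mu\ge\varepsilon$, the total time is less than $T$ for a $C_1$ independent of $C_0$. This proves statements 1–3.

For all $s$, we have $V_s'(\tau_1)>0$, $V_s'(\tau_0)<0$ and $V_s'(\tau_2)<0$. Rays tangent to the boundary of $[\tau_1,\tau_0]$ or $[\tau_1,\tau_2]$ therefore curve away from that region. This property persists under small $C^1$ perturbations. Exits are then transversal, so leaving through a given boundary is an open condition.

If $\Delta>2\mu$, the rays at the two edges of the outer strip leave $[\tau_1,\tau_0]$ through different boundaries. Those at the edges of the inner strip leave $[\tau_1,\tau_2]$ through different boundaries. By connectedness, each strip contains a ray that never leaves. The last claim follows from statements 1 and 3. ∎

Suppose that the nonlinear solutions admit the slow-rotation expansion used in Ref. [14], so that $\varepsilon=O(\chi^2)$. The critical set then lies within $O(\chi^2\ln(1/\chi))$ of the curves of Theorem 2. Since $d\Delta/ds=\omega(\tau_{\rm in})-\omega(\tau_{\rm out})$ is of order $\chi$, criterion (13) holds with an uncertainty of $O(\chi\ln(1/\chi))$ in $\sin i$. All three morphologies thus occur in the nonlinear family. Theorem 4 makes no statement about fine structure inside the strips.

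### D. Comparison with Numerical Results

The light rings determine $\Delta(\pm1)=1/|b_{\pm,\rm in}|-1/|b_{\pm,\rm out}|$. Linear interpolation in $s$ gives the leading-order estimate

$$
s_*\approx-\frac{\Delta(1)+\Delta(-1)}{\Delta(1)-\Delta(-1)}.\tag{18}
$$

Table I applies it to the four Type III solutions with impact parameters listed in Ref. [14].

**Table I.** Estimate (18) and the inner curves reported in Ref. [14], for $\chi=0.002$ and $M=1$.

| $q$ | $b_{+,\rm in},\ b_{-,\rm in}$ | $b_{+,\rm out},\ b_{-,\rm out}$ | Eq. (18) | $17^\circ$ | $89^\circ$ |
|---|---|---|---|---|---|
| 1.0475 | 4.007, −4.383 | 3.711, −3.726 | 3.0 | Absent | Absent |
| 1.049 | 3.462, −4.003 | 3.699, −3.715 | 0.02 | Absent | Partial |
| 1.0497 | 3.152, −3.797 | 3.694, −3.710 | −0.77 | Closed | Partial |
| 1.051 | 2.431, −3.375 | 3.683, −3.700 | −1.5 | Closed | Closed |

Each row follows a sequence allowed by (13), and the estimate reproduces seven of the eight entries. The exception is $q=1.049$ at $17^\circ$, where an absent curve requires $s_*\ge0.29$. Convexity shows that linear interpolation overestimates $H_{\rm in}$, which biases (18) in this direction. The inner light-ring radii of this solution, 0.024 and 0.037, also indicate sizable higher-order terms. We have not quantified these corrections, so Eq. (18) should be regarded as a rough guide at these parameters.

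## IV. Conclusions

We have derived the two-shell structure of scalarized black holes from the EMS field equations. Nodeless static solutions have at most three photon spheres. For $1/4<\alpha\le4/5$, an inner peak appears along the branch, overtakes the outer peak, and drives the shadow radius to zero. Frame dragging is strictly stronger at the inner shell, which reduces the visibility problem to two ordered thresholds. The resulting classification is given in Table II.

**Table II.** The possible light-ring types under condition (C), and the inner critical curve at every inclination. Boundary cases are omitted.

| Type | Thresholds | Inner critical curve |
|---|---|---|
| I | $s_0>1$ | Absent for all $i$ |
| II1 | $-1<s_0<1<s_*$ | Absent for all $i$ |
| II2 | $-1<s_0<s_*<1$ | Partial for $i>i_c$; for $i<i_c$, absent if $s_*>0$ and closed if $s_*<0$ |
| III1 | $s_0<-1$ and $s_*>1$ | Absent for all $i$ |
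| III2 | $s_0<-1<s_*<1$ | Partial for $i>i_c$; for $i<i_c$, absent if $s_*>0$ and closed if $s_*<0$ |
| III3 | $s_*<-1$ | Closed for all $i$ |

The sign of $s_*$ and the angle $i_c=\arcsin|s_*|$ resolve the parameter-dependent case of Ref. [14]. The crescents arise because the region between the two curves changes from an annulus to a disk when the curves intersect. Their tips obey the scaling law (16).

Two limitations remain. Applying Theorem 4 to the nonlinear rotating solutions assumes their slow-rotation expansion, and does not reach Type II2. In addition, the crescent exponents are established for the metric (8), and non-separable terms may alter images of very high order. Both questions call for the solution at second order in the spin.

## References

[1] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **875**, L1 (2019); **930**, L12 (2022).

[2] S. E. Gralla, D. E. Holz and R. M. Wald, Phys. Rev. D **100**, 024018 (2019).

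[3] M. D. Johnson et al., Sci. Adv. **6**, eaaz1310 (2020).

[4] P. V. P. Cunha, C. A. R. Herdeiro and E. Radu, Phys. Rev. D **96**, 024039 (2017).

[5] W.-L. Qian, S. Chen, C.-G. Shao, B. Wang and R.-H. Yue, Eur. Phys. J. C **82**, 91 (2022).

[6] S.-W. Wei, C.-H. Wang, Y.-P. Zhang, Y.-X. Liu and R. B. Mann, arXiv:2601.15612; P. Cheng and S.-J. Yang, arXiv:2603.19576.

[7] *Cuspy images and muted frame dragging of spinning black holes in spiky dark matter halos*, arXiv:2612.47976.

[8] H.-P. Yan, X.-Q. Li and X.-J. Yue, arXiv:2611.12050.

[9] C. A. R. Herdeiro, E. Radu, N. Sanchis-Gual and J. A. Font, Phys. Rev. Lett. **121**, 101102 (2018).

[10] S. Hod, arXiv:2002.01948.

[11] Q. Gan, P. Wang, H. Wu and H. Yang, arXiv:2104.08703.

[12] G. Guo, Y. Lu, P. Wang, H. Wu and H. Yang, arXiv:2212.12901.

[13] G. Guo, P. Wang, H. Wu and H. Yang, arXiv:2307.12210.

[14] Y. Chen, L. Li and P. Wang, *Optical Appearance of Scalarized Kerr-Newman Black Holes with Multiple Light Rings*, arXiv:2604.11652.

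[15] S. Ferrara, G. W. Gibbons and R. Kallosh, Nucl. Phys. B **500**, 75 (1997).

[16] J. H. Horne and G. T. Horowitz, Phys. Rev. D **46**, 1340 (1992); J. Qiu, arXiv:2101.03034.

[17] F. Gray and D. Kubizňák, arXiv:2110.14671.

[18] G. N. Wong and A. Mummery, arXiv:2611.14625.

[19] R. Shaikh, P. Banerjee, S. Paul and T. Sarkar, Phys. Rev. D **99**, 104040 (2019); G. Guo, X. Jiang, P. Wang and H. Wu, arXiv:2204.13948.
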